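\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,width=150mm,top=25mm,bottom=25mm,centering]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LK}{\mathcal{L}_{\textup{Dehn}}}
\newcommand{\LS}{\mathcal{L}_{\pi_1}}
\newcommand{\LB}{\mathcal{L}_{b_1}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bg}{\mathbf{g}}

\begin{document}

\title[Two families of lens spaces bounding 4-manifolds with $b_2=1$]{On two families of lens spaces bounding smooth 4-manifolds with $\boldsymbol{b_2=1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
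We give short proofs of two theorems of Jo, Park and Park on positive definite fillings of lens spaces with second Betti number one. The first provides infinitely many lens spaces having such a filling that is simply-connected, but none that is a knot trace. The second provides infinitely many having such a filling with finite first homology, but none with trivial first homology. We obtain all the fillings from one rational blow-down construction, and we replace the classification of lattice embeddings by a parity argument and a divisibility argument.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, manifolds are smooth, compact, connected and oriented, and $L(p,q)$ denotes the result of $-p/q$-surgery on the unknot. Lisca \cite{Lisca} determined the lens spaces that bound rational homology balls. For fillings with $b_2=1$, the problem has several versions.

\begin{question}\label{q}
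Which lens spaces bound a $4$-manifold $W$ with $b_2(W)=b_2^+(W)=1$ such that \textup{(a)} $W$ consists of one $0$-handle and one $2$-handle, \textup{(b)} $\pi_1(W)=1$, or \textup{(c)} $b_1(W)=0$?
\end{question}

Following \cite{JPP}, we write $\LK\subset\LS\subset\LB$ for the three resulting collections. Greene \cite{Greene} determined $\LK$ and asked whether $\LS$ is larger. Examples showing that it is were given by Tange \cite{Tange} and Ballinger \cite{Ballinger}. Jo, Park and Park \cite{JPP} then found a two-parameter family in each of $\LS\setminus\LK$ and $\LB\setminus\LS$. Our purpose is to give simpler proofs of their two theorems. In the statements, brackets denote Hirzebruch--Jung continued fractions, and $[2]^j$ stands for $j$ consecutive entries equal to $2$.

\begin{theorem}[{\cite[Theorem 1.4]{JPP}}]\label{thm:A}
Let $m\geq 8$ be odd, let $n\geq 7$, and define coprime integers $p>q>0$ by
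\[
\frac{p}{p-q}=\left[2,2,2,n+2,m,[2]^m\right].
\]
Then $L(p,q)$ bounds a simply-connected $4$-manifold with $b_2=b_2^+=1$. It bounds no $4$-manifold with $b_2=b_2^+=1$ consisting of one $0$-handle and one $2$-handle.
\end{theorem}

\begin{theorem}[{cf.\ \cite[Theorem 1.5]{JPP}}]\label{thm:B}
Let $m\geq 5$ and $n\geq 0$ with $n\neq 4$, and define coprime integers $p>q>0$ by
\[
\frac{p}{p-q}=\left[m+2,[2]^{m+2},n+2,[2]^{m+2},m+2\right].
\]
Then $L(p,q)$ bounds a $4$-manifold with $b_1=0$ and $b_2=b_2^+=1$. It bounds no $4$-manifold with $H_1=0$ and $b_2=b_2^+=1$, and in particular no simply-connected one.
\end{theorem}

In \cite{JPP}, Theorem \ref{thm:B} is proved for $m\geq 6$ and $n\neq 2,4,6$. Remark \ref{rmk:four} below removes the last exception $n=4$ as well.

The original proofs construct singular algebraic surfaces for the existence statements, and list all corank one embeddings of the plumbing lattices for the non-existence statements. Two observations let us omit both steps. First, each of these lens spaces bounds a plumbing made of two Fintushel--Stern chains joined by a single sphere. Rationally blowing down the two chains gives the filling, together with a two-generator presentation of its fundamental group. Second, only \emph{primitive} embeddings can occur, and in such an embedding every vertex has an integral dual vector. One dual vector for each family is enough to reach a contradiction. As in \cite{JPP}, the gauge-theoretic inputs are Donaldson's diagonalization theorem and Greene's changemaker theorem. Section \ref{sec:discussion} says which ideas come from earlier work.

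\section{Preliminaries}

For integers $a_1,\dots,a_N$, let $P(a_1,\dots,a_N)$ be the linear plumbing of disk bundles over spheres with Euler numbers $-a_1,\dots,-a_N$. If
\[
p/q=[a_1,\dots,a_N]:=a_1-1/[a_2,\dots,a_N],\qquad a_i\geq 2,
\]
this plumbing is a negative definite filling $X(p,q)$ of $L(p,q)$. Let $\Lambda(p,q)$ be the group $H_2(X(p,q))$ with the negative of the intersection form. It has a basis of \emph{vertices} $v_1,\dots,v_N$ with \emph{weights} $v_i^2=a_i$, where $v_i\cdot v_{i+1}=-1$ and non-adjacent vertices are orthogonal.

We pass from $p/(p-q)$ to $p/q$ by Riemenschneider's point rule \cite{Riemenschneider}: for $j\geq1$ and $r_i,s_i\geq 0$,
\begin{equation}\label{eq:dual}
\begin{aligned}
\text{if}\quad p/(p-q)&=\left[[2]^{r_0},s_1+3,[2]^{r_1},\dots,s_j+3,[2]^{r_j}\right],\\
\text{then}\quad p/q&=\left[r_0+2,[2]^{s_1},r_1+3,\dots,r_{j-1}+3,[2]^{s_j},r_j+2\right].
\end{aligned}
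\end{equation}

\subsection{Donaldson's Theorem and Primitive Embeddings}
Give $\Z^{N+1}$ the standard positive definite inner product. An isometric embedding $\Lambda(p,q)\subset\Z^{N+1}$ is \emph{primitive} if its image is a direct summand as an abelian group. The following fact is standard; compare \cite[Lemma 2.4]{AMP}.

\begin{proposition}\label{prop:Donaldson}
If $L(p,q)$ bounds a $4$-manifold $W$ with $H_1(W)=0$ and $b_2(W)=b_2^+(W)=1$, then $\Lambda(p,q)$ embeds primitively in $\Z^{N+1}$.
\end{proposition}

\begin{proof}
Put $X=X(p,q)$. The closed manifold $Z=X\cup_\partial(-W)$ is negative definite, with $H_1(Z)=0$ and $b_2(Z)=N+1$. By Donaldson's theorem \cite{Donaldson}, its intersection lattice is $-\Z^{N+1}$. The cokernel of $H_2(X)\to H_2(Z)$ injects into $H_2(Z,X)\cong H^2(W)$, which is torsion-free because $H_1(W)=0$.
\end{proof}

A \emph{run} is a maximal string of consecutive vertices of weight $2$.

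\begin{lemma}\label{lem:primitive}
Let $\Lambda(p,q)\subset\Z^{N+1}$ be primitive.
\begin{enumerate}
\item For each vertex $v$ there is a vector $v^*\in\Z^{N+1}$ that satisfies $v^*\cdot v=1$ and is orthogonal to all other vertices.
\item After permuting the coordinates and changing their signs, a run of length $k-1$, read from a chosen end, has the form $e_1-e_2,\dots,e_{k-1}-e_k$, and different runs use disjoint sets of coordinates.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), extend the vertices to a basis of $\Z^{N+1}$ and take the dual basis. For (2), a vertex of weight $2$ has two nonzero entries, both $\pm1$. By (1), distinct vertices are not congruent modulo $2$, so two vertices of weight $2$ share at most one coordinate. Hence they share one if they are adjacent and none otherwise. The supports along a run can therefore be labelled $\{1,2\},\{2,3\},\dots$, and the signs can be fixed one at a time.
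\end{proof}

We call $e_1,\dots,e_k$ the \emph{block} of the run, and use boldface for the sum of a block: $\be=e_1+\dots+e_k$. A vector orthogonal to the run is constant on the block. Consequently, the component in the block of a vertex outside the run is, for some $c\in\Z$,
\begin{equation}\label{eq:block}
c\be-e_1\ \text{ if it directly precedes the run},\qquad
c\be+e_k\ \text{ if it directly follows it},
\end{equation}
and $c\be$ otherwise.

\subsection{Lens Space Surgeries}
A manifold as in Question \ref{q}(a) is the trace of a positive integer surgery on a knot in $S^3$. We need only the following part of Greene's changemaker theorem, and not his classification of $\LK$.

\begin{theorem}[{\cite[Theorem 1.6]{Greene}}]\label{thm:Greene}
If $L(p,q)$ is a positive integer surgery on a knot in $S^3$, then $\Lambda(p,q)$ is isometric to the orthogonal complement of a vector $\sigma\in\Z^{N+1}$ that has an entry equal to $1$.
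\end{theorem}

Note that an orthogonal complement is always primitive.

\subsection{Rational Blow-downs}
For $r\geq 2$, let $C_r=P(r+2,[2]^{r-2})$. The lens space $\partial C_r$ bounds a rational homology ball $B_r$ such that $\pi_1(B_r)\cong\Z_r$ and $\pi_1(\partial B_r)\to\pi_1(B_r)$ is onto \cite{CH,FS}.

\begin{lemma}\label{lem:construction}
Let $P$ be a linear plumbing obtained by joining either end of $C_r$ to either end of $C_s$ through one sphere of square $n\geq0$. Then $\partial P$ bounds a $4$-manifold $W$ with $\pi_1(W)\cong\Z_{\gcd(r,s)}$ and $b_2(W)=b_2^+(W)=1$.
\end{lemma}

\begin{proof}
The chain link diagram of $P$ exhibits it as $C_r\natural C_s$ with one $2$-handle attached. The attaching circle is a band sum of meridians $\mu$ and $\nu$ of end components of the two chains, and these meridians generate $\pi_1(\partial C_r)$ and $\pi_1(\partial C_s)$. Let $W$ be the result of attaching the same handle to $B_r\natural B_s$. Then $\partial W=\partial P$, and
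\[
\pi_1(W)=\langle \mu,\nu\mid \mu^r,\ \nu^s,\ \mu\nu\rangle\cong\Z_{\gcd(r,s)}.
\]
Over $\mathbb{Q}$, the Mayer--Vietoris sequence splits the intersection form as $Q_P\cong Q_{C_r\natural C_s}\oplus Q_W$, so $b_2(W)=1$. The joining sphere meets $C_r$, so it has a nonzero component in the first summand, which is negative definite. Its component in $Q_W$ therefore has square greater than $n\geq 0$.
\end{proof}

To recognize $\partial P$ we use two standard moves of plumbing calculus \cite{Neumann}:
\begin{equation}\label{eq:moves}
\begin{aligned}
\partial P(\dots,a,0,b,\dots)&=\partial P(\dots,a+b,\dots),\\
\partial P(\dots,a,-n,b,\dots)&=\partial P(\dots,a+1,[2]^{n-1},b+1,\dots)\qquad(n\geq1).
\end{aligned}
\end{equation}
The second follows from the first, since $n$ blow-ups turn $(a,-n,b)$ into $(a+1,[2]^{n-1},1,0,b)$.

\section{Lens Spaces in $\LS\setminus\LK$}\label{sec:A}

Let $m,n,p,q$ be as in Theorem \ref{thm:A}, so that $m\geq 9$. By \eqref{eq:dual},
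\[
p/q=\left[5,[2]^{n-1},3,[2]^{m-3},m+2\right].
\]
The theorem consists of the next two propositions.

\begin{proposition}
$L(p,q)$ bounds a simply-connected $4$-manifold with $b_2=b_2^+=1$.
\end{proposition}

\begin{proof}
By \eqref{eq:moves}, $L(p,q)=\partial P(4,-n,[2]^{m-2},m+2)$. Apply Lemma \ref{lem:construction} with $r=2$ and $s=m$.
\end{proof}

\begin{proposition}\label{prop:A}
$L(p,q)$ is not a positive integer surgery on a knot in $S^3$.
\end{proposition}

\begin{proof}
Otherwise $\Lambda(p,q)=\sigma^\perp\subset\Z^{m+n}$ as in Theorem \ref{thm:Greene}. The two runs have blocks $e_1,\dots,e_n$ and $f_1,\dots,f_{m-2}$, which leave two coordinates $g,h$. Let $x,y,z$ be the vertices of weights $5$, $3$, $m+2$. Each block has at least seven coordinates, so for $x$ and $y$ all the constants $c$ in \eqref{eq:block} vanish. Since $x\cdot y=0$, we may then assume that
\[
x=-e_1+2h,\qquad y=e_n-f_1+g.
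\]
It follows that the integer vectors orthogonal to all vertices other than $z$ are the integer combinations of
\[
\xi=2\be-2g+h\qquad\text{and}\qquad\eta=\bff+g.
\]
Both $z-f_{m-2}$ and $z^*$ are such vectors. Write $z=f_{m-2}+a\xi+b\eta$, and put
\[
s=z\cdot\xi=(4n+5)a-2b,\qquad t=z\cdot\eta=1-2a+(m-1)b.
\]
As $z\cdot z^*=1$, the integers $s$ and $t$ are coprime. Thus $t\xi-s\eta$ is a primitive vector orthogonal to every vertex, so it equals $\pm\sigma$. Up to sign, its entries are $2t$, $s$, $s+2t$ and $t$.

Since $m$ is odd and $\eta^2=m-1$, we have $1\equiv z^2\equiv 1+a\pmod 2$. Hence $a$ and $s$ are even, and the entry $1$ of $\sigma$ can only be $\pm t$. Now $a$ and $b$ are not both zero, as $z^2\neq1$. They are not both nonzero, as then $z^2\geq 4n+(m-3)>m+2$. So either $t=1-2a$ with $a\neq0$ even, or $t=1+(m-1)b$ with $b\neq0$. In both cases $|t|\geq3$, a contradiction.
\end{proof}

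\section{Lens Spaces in $\LB\setminus\LS$}\label{sec:B}

Let $m,n,p,q$ be as in Theorem \ref{thm:B}. By \eqref{eq:dual},
\[
p/q=\begin{cases}
\left[[2]^m,2m+8,[2]^m\right]& \text{if } n=0,\\
\left[[2]^m,m+5,[2]^{n-1},m+5,[2]^m\right]& \text{if } n\geq1.
\end{cases}
\]
Again the theorem consists of two propositions.

\begin{proposition}\label{prop:Bexist}
$L(p,q)$ bounds a $4$-manifold with $\pi_1\cong\Z_{m+2}$ and $b_2=b_2^+=1$.
\end{proposition}

\begin{proof}
By \eqref{eq:moves}, $L(p,q)=\partial P([2]^m,m+4,-n,m+4,[2]^m)$. Apply Lemma \ref{lem:construction} with $r=s=m+2$.
\end{proof}

\begin{proposition}\label{prop:B}
$L(p,q)$ bounds no $4$-manifold with $H_1=0$ and $b_2=b_2^+=1$.
\end{proposition}

\begin{proof}
Put $k=m+1\geq6$. If there were such a manifold, Proposition \ref{prop:Donaldson} would give a primitive embedding $\Lambda(p,q)\subset\Z^{2k+n}$. Read both outer runs towards the middle, and call their blocks $e_1,\dots,e_k$ and $f_1,\dots,f_k$. Let $g_1,\dots,g_n$ be the remaining coordinates, with sum $\bg$; for $n\geq2$ they form the block of the middle run. The function $\varphi(c)=(c\be+e_k)^2=kc^2+2c+1$ satisfies
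\begin{equation}\label{eq:phi}
\varphi(0)=1,\quad\varphi(-1)=k-1,\quad\varphi(1)=k+3,\quad\varphi(c)\geq4k-3>2k+6\ \text{ for }|c|\geq2.
\end{equation}
Let $z$ be the sum of all vertices between the two outer runs. For every $n$ we have $z^2=2k+6$.

We claim that $z$ has no component along $g_1,\dots,g_n$. We may assume $n\geq1$. By \eqref{eq:block}, the two vertices of weight $k+4$ have the form
\[
x=(\alpha\be+e_k)+\beta\bff+(\gamma\bg-g_1),\qquad
y=\beta'\be+(\alpha'\bff+f_k)+(\gamma'\bg+g_n).
\]
The component in question of $z=x+(g_1-g_n)+y$ is $(\gamma+\gamma')\bg$. If $\beta\neq0$, then $x^2=k+4$ and \eqref{eq:phi} force $\beta=\pm1$, $\alpha=0$ and $(\gamma\bg-g_1)^2=3$. The last equation reads $\gamma(n\gamma-2)=2$, so $\gamma=1$ and $n=4$, which is excluded. Hence $\beta=0$, and likewise $\beta'=0$. The product $x\cdot y$ is $-1$ if $n=1$ and $0$ otherwise; that is, $x\cdot y=-g_1\cdot g_n$. This now says $n\gamma\gamma'+\gamma-\gamma'=0$, or equivalently
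\[
(n\gamma-1)(n\gamma'+1)=-1.
\]
The two factors are $1$ and $-1$, so their sum $n(\gamma+\gamma')$ vanishes. This proves the claim.

By the claim and \eqref{eq:block}, $z=(c\be+e_k)+(d\bff+f_k)$ with $\varphi(c)+\varphi(d)=2k+6$. Then \eqref{eq:phi} gives $c=d=1$. Let $v$ be any vertex occurring in the sum $z$. The vector $v^*$ is orthogonal to both outer runs, so it takes constant values $i$ and $j$ on their blocks. Therefore
\[
1=v^*\cdot z=(k+1)(i+j),
\]
which is impossible.
\end{proof}

\begin{remark}\label{rmk:four}
Theorem \ref{thm:B} also holds for $n=4$. Only the claim $\gamma+\gamma'=0$ needs further proof, and only when $(\beta,\beta')\neq(0,0)$. If $\beta$ and $\beta'$ are both nonzero, the argument above gives $\gamma=1$ and $\gamma'=-1$, as required. Otherwise, by symmetry, we may assume $\beta=\pm1$, $\alpha=0$, $\gamma=1$ and $\beta'=0$. Then $x\cdot y=0$ and $y^2=k+4$ become
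\[
|1+k\alpha'|=|1+3\gamma'|,\qquad \varphi(\alpha')+\gamma'(4\gamma'+2)=k+3.
\]
If $\alpha'=0$, the first equation gives $\gamma'=0$ and the second fails. If $\alpha'\neq0$, the first gives $|\gamma'|\geq2$, and the left side of the second is at least $(k-1)+12$. So this case does not occur.
\end{remark}

\section{Discussion of Earlier Work}\label{sec:discussion}

The two families are due to Jo, Park and Park \cite{JPP}, as is the plan of obstructing fillings through the long runs in their lattices. The normal form of a run is a standard tool \cite{Lisca,AMP}, and the resulting expressions for the remaining vertices appear in \cite{JPP}. That paper goes on to solve the norm equations for all embeddings, to find the orthogonal complement of each, and to compare its square with $p$. Here the dual vectors of Lemma \ref{lem:primitive} take over at that point, and the value of $p$ is never needed. A formula for the complementary vector similar to $t\xi-s\eta$ occurs, for other embeddings, in \cite[Proposition 3.1]{Ballinger}.

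The operation used in Lemma \ref{lem:construction} is the rational blow-down of Fintushel and Stern \cite{FS}. Two such chains joined by a curve of \emph{negative} square are familiar from extremal P-resolutions \cite{HTU}, as is the greatest common divisor in the fundamental group. Closely related handlebodies containing several rational balls are studied in \cite{LP,GO}. In \cite{JPP} the fillings are instead obtained from blow-ups of Hirzebruch surfaces, and their fundamental groups are computed through Picard groups. That route yields the additional fact that the fillings can be chosen inside rational homology projective planes, which is not part of Theorems \ref{thm:A} and \ref{thm:B} and which we do not reprove.

\begin{thebibliography}{99}

\bibitem{AMP} P. Aceto, D. McCoy and J. Park, \emph{Definite fillings of lens spaces}, arXiv:2208.02586.

\bibitem{Ballinger} W. Ballinger, \emph{Configurations of spheres in $\#^n\mathbb{CP}^2$}, arXiv:2209.12851.

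\bibitem{CH} A. Casson and J. Harer, \emph{Some homology lens spaces which bound rational homology balls}, Pacific J. Math. \textbf{96} (1981), 23--36.

\bibitem{Donaldson} S. K. Donaldson, \emph{The orientation of Yang--Mills moduli spaces and $4$-manifold topology}, J. Differential Geom. \textbf{26} (1987), 397--428.

\bibitem{FS} R. Fintushel and R. Stern, \emph{Rational blowdowns of smooth $4$-manifolds}, J. Differential Geom. \textbf{46} (1997), 181--235.

\bibitem{GO} M. Golla and B. Owens, \emph{The Farey tree and embeddings of lens spaces and rational balls in $\mathbb{CP}^2$}, arXiv:2512.09183.

\bibitem{Greene} J. E. Greene, \emph{The lens space realization problem}, Ann. of Math. (2) \textbf{177} (2013), 449--511.

\bibitem{HTU} P. Hacking, J. Tevelev and G. Urz\'ua, \emph{Flipping surfaces}, J. Algebraic Geom. \textbf{26} (2017), 279--345.

\bibitem{JPP} W. Jo, J. Park and K. Park, \emph{On lens spaces bounding smooth $4$-manifolds with $b_2=1$}, arXiv:2410.22719.

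\bibitem{Lisca} P. Lisca, \emph{Lens spaces, rational balls and the ribbon conjecture}, Geom. Topol. \textbf{11} (2007), 429--472.

\bibitem{LP} P. Lisca and A. Parma, \emph{Horizontal decompositions, II}, arXiv:2302.14606.

\bibitem{Neumann} W. D. Neumann, \emph{A calculus for plumbing applied to the topology of complex surface singularities and degenerating complex curves}, Trans. Amer. Math. Soc. \textbf{268} (1981), 299--344.

\bibitem{Riemenschneider} O. Riemenschneider, \emph{Deformationen von Quotientensingularit\"aten (nach zyklischen Gruppen)}, Math. Ann. \textbf{209} (1974), 211--248.

\bibitem{Tange} M. Tange, \emph{Homology spheres yielding lens spaces}, arXiv:1805.03455.

\end{thebibliography}

\end{document}
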